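# Equilibrium measures of b-adic capacities: dimension drop and a question of Lyons and Peres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacities obtained by coding a compact set by trees in different bases are comparable to each other and to the classical Riesz capacity. Lyons and Peres asked whether the equilibrium measures of the binary and ternary codings of the middle-thirds Cantor set are nevertheless mutually singular. We prove that they are. More generally, on any conformal Cantor set in the line that is not resonant with the base $b$, a $b$-adic equilibrium measure is singular to those of every other base or exponent, and to all the classical ones. In $\mathbb R^n$ we prove dimension drop for non-resonant conformal fractals. This includes, in every base, all hyperbolic Julia sets not contained in a circle or line.

## 1. Introduction

Let $K\subset[0,1]^n$ be compact and let $b\ge2$ be an integer. The closed $b$-adic subcubes of $[0,1]^n$ that meet $K$ form a tree, and each ray of the tree determines a point of $K$. For a probability measure $m$ on rays, let $m[Q]$ be the mass of the rays through $Q$. Write $\ell(Q)$ for the side length. For $0\le s<\dim_HK$, the energy
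$$\sum_Q m[Q]^2\,\ell(Q)^{-s}$$
has a unique minimizer, by lower semicontinuity and strict convexity. We denote both the minimizer and its image on $K$ by $\mu_{b,s}$.

This is the normalized equilibrium measure of the $b$-adic Riesz capacity. It is also the harmonic measure of the $b^s$-biased random walk on the tree, which is simple random walk when $s=0$. Let $\omega_s$ be the classical equilibrium measure of $K$ for the kernel $|x-y|^{-s}$, or for the logarithmic kernel if $s=0$.

### Previous results

The $b$-adic and classical capacities are comparable, by Benjamini–Peres [BP] and Arcozzi–Rochberg–Sawyer–Wick [ARSW]. Lyons and Peres [LP, Question 16.7] asked whether the equilibrium measures of the middle-thirds Cantor set in bases 2 and 3 are mutually singular.

Arcozzi [A] recalls this question and proves an easier analogue: the derivatives of $x\mapsto\operatorname{Cap}[0,x)$ for the dyadic and the classical capacity are mutually singular. Okamura [O] has since computed the dimension of the dyadic one. Both results rest on an exact two-map functional equation.

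Harmonic measure has been compared with the natural boundary measure on Galton–Watson trees [LPP] and on covering trees of finite graphs [Ly]. For Brownian motion, dimension drop on self-similar Cantor sets goes back to Carleson [C] and Makarov–Volberg [MV], and it can fail for general Ahlfors regular sets [DJJ]. To my knowledge, neither singularity nor dimension drop was known for the binary tree of the middle-thirds set.

### New results

Balls are closed. Call $K$ a *conformal fractal* if $0<d:=\dim_HK<n$ and the following two conditions hold.

First, $K$ is of one of two types.

* It is the attractor of finitely many contracting similarities $f_i$ with the open set condition. Its *multipliers* are the contraction ratios.
* It is a conformal repeller. That is, $K=f^{-1}(K)$ for a conformal $C^{1+\alpha}$ map $f$ defined near $K$, the restriction $f|_K$ is topologically mixing, and some iterate is expanding on $K$. Its *multipliers* are the numbers $\|(f^m)'(p)\|$ with $f^m(p)=p\in K$.

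Second, $K$ is *diffuse*: for some $\kappa>0$,

**(D)** for every $x\in K$, $\rho\le1$ and hyperplane $H$, some $y\in K\cap B(x,\rho)$ has $\operatorname{dist}(y,H)\ge\kappa\rho$.

Condition (D) is automatic when $n=1$. For a self-similar set it says that $K$ does not lie in a hyperplane.

We say $K$ is *non-resonant with $b$* if some multiplier is not a rational power of $b$. A probability measure $\sigma$ on $K$ is *doubling* if $0<\sigma(B(x,2\rho))\le C\sigma(B(x,\rho))$ for all $x\in K$ and $\rho>0$.

**Theorem A.** *Let $K\subset[0,1]$ be a conformal fractal, non-resonant with $b$, and let $0\le s<d$.*

1. *$\mu_{b,s}\perp\mu_{\beta,t}$ for every integer $\beta\ge2$ and every $t\in[0,d)$ with $(\beta,t)\ne(b,s)$.*
2. *$\mu_{b,s}$ is singular to every doubling measure on $K$. In particular it is singular to $\mathcal H^d|_K$ and to every $\omega_t$, $0\le t<d$.*

The middle-thirds set is non-resonant with every $b$ that is not a power of 3. So $\mu_{2,s}\perp\mu_{3,s}$, which answers the question of Lyons and Peres.

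**Theorem B.** *Let $K\subset[0,1]^n$ be a conformal fractal, non-resonant with $b$, and let $0\le s<d$.*

1. *$\mu_{b,s}$ is carried by a set of packing dimension, and hence Hausdorff dimension, strictly less than $d$.*
2. *Let $\sigma$ be a doubling measure on $K$ such that, for some $a>s$,*
$$\sigma(B(x,\rho))\le C(\rho/R)^a\sigma(B(x,R))\qquad(x\in K,\ \rho\le R\le1).\tag{F}$$
*Then $\sum_{\ell(Q)=b^{-k}}\sqrt{\mu_{b,s}[Q]\,\sigma(Q)}$ decays exponentially in $k$, and $\mu_{b,s}\perp\sigma$.*
3. *$\mu_{b,s}\perp\omega_t$ whenever $t\ge s$ and $\max(n-2,0)<t<d$.*

This covers, for example, the Sierpiński carpet, the Koch curve and the Menger sponge in base 2.

**Corollary C.** *Let $K\subset[0,1]^2$ be the Julia set of a hyperbolic rational map, not contained in a circle or line. Then the conclusions of Theorem B hold in every base.*

An arithmetic hypothesis is necessary. For symmetric Cantor sets we find the exact one.

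**Theorem D.** *Let $K\subset[0,1]$ be self-similar with the open set condition, and let $0\le s<d<1$. The conclusions of Theorem B also hold if the fixed points of two compositions of the $f_i$ differ by an irrational number.*

*For the attractor of $\{rx,\ rx+1-r\}$, $0<r<1/2$, dimension drop fails if and only if $1/r$ is an integer and $\log r/\log b\in\mathbb Q$.*

Theorem A(1) is special to the line. Place the Sierpiński carpet in $[0,\frac12]^2$. The square $[\frac12,1]\times[0,\frac12]$ meets it in a segment, so every $\mu_{2,s}$ with $s<1$ dominates a multiple of length on that segment. The proofs below use compactness and give no numerical value for the dimension gap.

### Method

A cube that barely cuts into $K$ receives far more equilibrium measure than its share of Hausdorff measure. The difficulty is to find such cubes, for a fixed grid, at bounded depth in every ball. Theorem 3.1 does this: under non-resonance, any open configuration that can be produced by *translating* the grid already occurs for the *fixed* grid.

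The use of blow-ups and of an irrational rotation of scales goes back to Furstenberg [Fu]. The passage from a discrepancy at bounded depth to dimension drop follows the scheme of Bourgain [Bo] and Batakis [Ba].

## 2. Geometry

Let $\nu$ be the normalized restriction of $\mathcal H^d$ to $K$. It is standard [H, PU] that
$$\nu(B(x,\rho))\asymp\rho^d\qquad(x\in K,\ \rho\le1).\tag{R}$$

Closed sets *converge* if their distance functions converge pointwise in $[0,\infty]$. This topology is compact and metrizable. Let $\mathcal X$ be the closure of the set of images of $K$ under similarities of ratio at least 1. A *blow-up* is a nonempty limit of such images with ratios tending to infinity. Similar images and nonempty limits of blow-ups are blow-ups.

By passing to limits, every nonempty $E\in\mathcal X$ satisfies (D) and carries a measure satisfying (R), with uniform constants. For blow-ups both hold at all scales. Since $d<n$, counting cubes shows that every ball of radius $R$ contains a ball of radius $cR$ disjoint from a given blow-up. We call this *porosity*.

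**Lemma 2.1.** *Let $K$ be non-resonant with $b$. There are a linear map $A=rO$, with $O$ orthogonal, $0<r<1$ and $\log r/\log b\notin\mathbb Q$, and a blow-up $F=AF$ with the following property. Given $x_j\in K$ and $\rho_j\le1$, there are similarities $S_j$, of ratios $\lambda_j\to0$, such that*

* *$S_j^{-1}K\to F$ and $j\lambda_j/\rho_j\to\infty$;*
* *every compact set lies in $S_j^{-1}B(x_j,\rho_j)$ for large $j$.*

*Proof.* We first find $p\in K$ and an open neighbourhood $U$ of $p$ with two properties.

1. A local $C^{1+\alpha}$ diffeomorphism $g$ fixes $p$, both $g$ and $g^{-1}$ preserve $K$ near $p$, and $A=g'(p)$ is as stated.
2. For each $x\in K$ and $\rho\le1$ there is an embedding $\psi:U\to B(x,\rho)$ with $\psi(K\cap U)=K\cap\psi(U)$. Moreover $\psi'(p)$ is a similarity of ratio $\asymp\rho$, and $\|\psi'(y)-\psi'(p)\|\le C\rho|y-p|^\alpha$.

In the self-similar case, Schief's theorem [S] provides a bounded open set $V$ for the open set condition that meets $K$. Then $K\cap f_w(V)=f_w(K\cap V)$ for every word $w$. Choose $w$ with $f_w(K)\subset V$. One of the maps $f_w$, $f_wf_i$ has a ratio that is not a rational power of $b$. Take it as $g$, with fixed point $p\in V$, and take suitable compositions of the $f_i$ as the maps $\psi$.

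For a repeller, let $p$ be a periodic point with a non-resonant multiplier and let $g$ be the inverse branch fixing it. By mixing, $f^{-N}(p)$ is as dense in $K$ as we wish for some fixed $N$. Follow an inverse branch of $f^N$ by an inverse branch along the orbit of $x$. Bounded distortion [PU] gives (2).

By (1), $g^{\pm1}(p+y)=p+A^{\pm1}y+O(|y|^{1+\alpha})$. So, on any bounded region, the sets $F_m=A^{-m}(K-p)$ and $F_{m+1}$ are within $O(r^{m\alpha})$ of each other. Thus $F_m$ converges to a blow-up $F$, and $AF=F$.

Let $\psi_j$ correspond to $B(x_j,\rho_j)$. Choose $m_j\to\infty$ with $jr^{m_j}\to\infty$, and put $S_j(y)=\psi_j(p)+\psi_j'(p)A^{m_j}y$. By (2), the maps $y\mapsto S_j^{-1}\psi_j(p+A^{m_j}y)$ tend to the identity in $C^1_{\rm loc}$ and carry $F_{m_j}$ locally onto $S_j^{-1}K$. The assertions follow. ∎

The *depth* of a closed set $E$ in a cube $Q$ is
$$D(Q,E)=\ell(Q)^{-1}\sup_{x\in E}\operatorname{dist}(x,\mathbb R^n\setminus Q),$$
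with $D(Q,\emptyset)=0$. It is jointly continuous in $Q$ and $E$. We write $D(Q)=D(Q,K)$.

**Lemma 2.2.** *There is $\eta_0>0$ with the following property. Let $x\in E\in\mathcal X$, let $\Sigma$ be the union of the faces of a cubical grid of side $\ell\le1$, and let $\rho\le\ell/4$. Then $B(x,\rho)$ contains a ball of radius $4\eta_0\rho$, centred on $E$, at distance at least $4\eta_0\rho$ from $\Sigma$. In particular, some grid cube meeting $B(x,\ell/4)$ has depth at least $\eta_0$.*

*Proof.* At most $n$ grid hyperplanes are at distance less than $\ell/2$ from $x$. By (D), a ball of radius $\rho'$ centred on $E$ contains one of radius $\kappa\rho'/4$, centred on $E$, at distance at least $\kappa\rho'/4$ from a given hyperplane. Apply this $n$ times and take $4\eta_0=(\kappa/4)^n$. ∎

Let $\Sigma_k(\eta)$ be the set of points of $K$ within $\eta b^{-k}$ of a face of the level-$k$ grid. Let $Y^{(\rho)}$ denote the closed $\rho$-neighbourhood of $Y$ in $K$.

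**Lemma 2.3.** *Let $\sigma$ be doubling. There is a function $\theta$, with $\theta(\eta)\to0$ as $\eta\to0$, such that*
$$\sigma(Y)\le\theta(\eta)\,\sigma\big(Y^{(b^{-k})}\big)\quad\text{for all compact }Y\subset\Sigma_k(\eta).\tag{2.1}$$
*In particular, faces are $\sigma$-null. If $2b^{-M}\le\eta$ and $k_1<\dots<k_m$ are multiples of $M$, then*
$$\sigma\Big(\bigcap_{i=1}^m\Sigma_{k_i}(2\eta)\Big)\le\theta(3\eta)^m.\tag{2.2}$$

*Proof.* Put $\ell=b^{-k}$ and let $\eta\ell\le\rho\le\ell/4$. Take a maximal disjoint family of balls of radius $\rho$ centred in $Y$. By doubling, the sub-balls given by Lemma 2.2 have total measure at least $c\sigma(Y)$. Their points in $K$ lie in $Y^{(\ell)}$, at distance between $4\eta_0\rho$ and $2\rho$ from the faces. For small $\eta$, there are $\gtrsim\log(1/\eta)$ values of $\rho$ giving disjoint layers. This proves (2.1).

For (2.2), let $Y_m$ be the intersection and put $Y_{i-1}=Y_i^{(b^{-k_i})}$. Since $\sum_{j>i}b^{-k_j}\le\eta b^{-k_i}$, we have $Y_i\subset\Sigma_{k_i}(3\eta)$. Hence $\sigma(Y_i)\le\theta(3\eta)\sigma(Y_{i-1})$ for each $i$. ∎

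## 3. Sliding the grid

For a $b$-adic cube $P=b^{-k}(z+[0,1]^n)$ with $k\ge0$, put $\Phi_P(x)=b^kx-z$. Let $\mathcal G$ be the space of progressions $x+\gamma\mathbb Z\subset\mathbb R$, where $\gamma>0$ is the *step*.

**Theorem 3.1.** *Let $K$ be a conformal fractal, non-resonant with $b$.*

*(a) Let $\mathcal W\subset\mathcal X$ be open, and suppose every blow-up has a translate in $\mathcal W$. Then there is $c>0$ such that every ball $B(x,\rho)$, with $x\in K$ and $\rho\le1$, contains a $b$-adic cube $P$ with $\ell(P)\ge c\rho$ and $\Phi_PK\in\mathcal W$.*

*(b) Let $n=1$ and $\log\beta/\log b\notin\mathbb Q$. Let $\Lambda\subset(0,\infty)$ be a nonempty open interval and let $\mathcal W\subset\mathcal X\times\mathcal G$ be open. Suppose that for every blow-up $E$ and every $G\in\mathcal G$ with step in $\Lambda$, some pair $(E+z,G+z)$ lies in $\mathcal W$. Then the conclusion of (a) holds with $(\Phi_PK,\Phi_P(\beta^{-l}\mathbb Z))\in\mathcal W$ for some integer $l\ge0$.*

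*Proof of (a).* Suppose not. Then there are balls $B(x_j,\rho_j)$ containing no $P$ with $\ell(P)\ge\rho_j/j$ and $\Phi_PK\in\mathcal W$. Take $A$, $F$ and $S_j$ from Lemma 2.1.

For a linear similarity $L$, let $Z(L)\subset\mathbb T^n=\mathbb R^n/\mathbb Z^n$ be the set of classes all of whose representatives $x$ satisfy $LF+x\notin\mathcal W$. The map $Z$ has closed graph. Call $L$ *free* if $Z(L)\ne\emptyset$. The free maps form a closed set, invariant under $L\mapsto LA^{\pm1}$.

*Step 1: for some $L_0$, all the maps $b^kL_0$, $k\in\mathbb Z$, are free.* Choose $k_j$ with $b^{k_j}\lambda_j\in[1,b)$. Pass to a subsequence so that $b^{k_j}S_j'\to L_0$. Fix $k$. Along a further subsequence, $b^{k_j+k}S_j(0)$ converges in $\mathbb T^n$.

For any representative $x$ of the limit, there are cubes $P_j$ of level $k_j+k$ with $\Phi_{P_j}S_j(y)\to b^kL_0y+x$. For large $j$, Lemma 2.1 gives $P_j\subset B(x_j,\rho_j)$ and $\ell(P_j)\ge\rho_j/j$. Hence $b^kL_0F+x=\lim\Phi_{P_j}K\notin\mathcal W$.

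*Step 2: a curve of free maps.* Let $\Gamma$ be the closure of $\{b^kA^m:k,m\in\mathbb Z\}$ in $\mathbb R_+\times O(n)$. Every element of $L_0\Gamma$ is free. The projection of $\Gamma$ to $\mathbb R_+$ is dense by non-resonance, and closed because $O(n)$ is compact. So it is onto. The Lie group $\Gamma$ therefore contains a one-parameter group $e^{uX}$ with $X-\mathrm{Id}$ skew-symmetric. In particular $X$ is invertible. Put $L_u=L_0e^{uX}$.

*Step 3: a point of continuity.* For each closed rational ball $B\subset\mathbb T^n$, the set $\{u:Z(L_u)\cap B\neq\emptyset\}$ is closed, so its boundary is nowhere dense. By Baire's theorem, choose $u_0$ outside all these boundaries. Fix $\xi_0\in Z(L_{u_0})$. Then
$$\operatorname{dist}(\xi_0,Z(L_u))\to0\quad\text{as }u\to u_0.\tag{3.1}$$

*Step 4: far from the origin, a small dilation acts as a translation.* Put $L=L_{u_0}$. By (D), hyperplanes meet $F$ in relatively nowhere dense sets. So there is $y\in F$ such that the coordinates of $v=LXy$ are rationally independent.

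Choose integers $i_j\to\infty$ with $O^{-i_j}\to\mathrm{Id}$, and put $y_j=A^{-i_j}y\in F$. Then $r^{i_j}y_j\to y$. Along a subsequence, $F-y_j$ converges to a blow-up $E$, and $Ly_j\to w$ in $\mathbb T^n$.

Fix $\tau\in\mathbb R$ and set $u_j=u_0+\tau r^{i_j}$. Then $L_{u_j}y_j-Ly_j\to\tau v$. By (3.1), there are $\xi_j\in Z(L_{u_j})$ with $\xi_j\to\xi_0$. For any representatives of the $\xi_j$,
$$L_{u_j}(F-y_j)+(L_{u_j}y_j+\xi_j)\notin\mathcal W.$$
Passing to the limit, $LE+z\notin\mathcal W$ whenever $z\equiv w+\xi_0+\tau v \pmod{\mathbb Z^n}$. By Kronecker's theorem these $z$ are dense in $\mathbb R^n$ as $\tau$ varies. Thus no translate of the blow-up $LE$ lies in $\mathcal W$, a contradiction.

*Proof of (b).* Suppose the conclusion fails. Replacing $A$ by $A^2$, assume $A=r>0$. For nonzero reals $L,L'$ of the same sign, put
$$\mathcal C(F;L,L',x,x')=\big(LF+x,\ (L/L')(\mathbb Z-x')+x\big).$$
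Let $Z(L,L')\subset\mathbb T^2$ consist of the classes all of whose representatives $(x,x')$ give a pair outside $\mathcal W$. Call $(L,L')$ free if this set is nonempty.

In Step 1, also choose $l_j$ with $\beta^{l_j}\lambda_j\in[1,\beta)$, and take limits of $\beta^{l_j}S_j'$ and of $\beta^{l_j+l}S_j(0)\bmod1$. This gives $L_0,L_0'$ such that $(b^kL_0,\beta^lL_0')$ is free for all $k,l\in\mathbb Z$. Freeness is closed and is invariant under multiplication by $(r,r)^{\pm1}$.

Consider the closed subgroup of $\mathbb R^2$ generated by $(\log b,0)$, $(0,\log\beta)$ and $(\log r,\log r)$. Its first projection is dense. That projection is also closed, since the second coordinate can be reduced modulo $\log\beta$. So the subgroup contains a line $\{(u,\zeta u)\}$. We may assume $\zeta\ne1$: if it contains the diagonal, it is all of $\mathbb R^2$, because $\log\beta/\log b\notin\mathbb Q$.

Thus $(L,L')=(L_0e^u,L_0'e^{\zeta u})$ is free for every $u$. As $\zeta\ne1$, we can choose $u_0$ in Step 3 so that in addition $L/L'\in\Lambda$, and either $\zeta=0$ or $L/(\zeta L')\notin\mathbb Q$. In both cases the closure of $\mathbb R(L,\zeta L')$ in $\mathbb T^2$ contains $\mathbb T\times\{0\}$.

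Run Step 4 with any $y\in F\setminus\{0\}$, using the identity
$$\mathcal C(F;L,L',x,x')=\mathcal C(F-y_j;L,L',x+Ly_j,x'+L'y_j).$$
The limiting displacement in $\mathbb T^2$ is now $\tau y(L,\zeta L')$. We obtain a blow-up $E$ and one value $x'$ such that $\mathcal C(E;L,L',x,x')\notin\mathcal W$ for all $x\in\mathbb R$. This contradicts the hypothesis. ∎

## 4. Capacities of cubes

This section does not use non-resonance. Fix $b$ and $s<d$, and write $\mu=\mu_{b,s}$.

For $E\in\mathcal X$ and a $b$-adic cube $Q$, consider probability measures $m$ on the rays of the tree of subcubes of $Q$ that meet $E$. Let $\operatorname{cap}(Q)=\operatorname{cap}(Q,E)$ be the reciprocal of the minimum of
$$\sum_{Q'\subseteq Q}m[Q']^2(\ell(Q)/\ell(Q'))^s.$$
It is $0$ if there is no measure of finite energy.

If the children $Q_i$ receive masses $p_i$, the least energy is $1+b^s\sum p_i^2/\operatorname{cap}(Q_i)$. So the minimizer splits mass in proportion to the numbers $\operatorname{cap}(Q_i)$, and we recover the usual recursion [ARSW, LP]:
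$$\operatorname{cap}(Q)=\frac{S}{1+S},\qquad S=b^{-s}\sum_i\operatorname{cap}(Q_i).\tag{4.1}$$
In particular $1-\operatorname{cap}(Q)\ge(1+b^n)^{-1}$. Multiplying the splitting ratios gives, for $Q'\subset Q$ with $\operatorname{cap}(Q)>0$,
$$\frac{\mu[Q']}{\mu[Q]}=\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^s\,\frac{\operatorname{cap}(Q')}{\operatorname{cap}(Q)}\prod_{Q'\subsetneq R\subseteq Q}(1-\operatorname{cap}(R)).\tag{4.2}$$

Suppose a measure $\sigma$ on $E$ satisfies $\sigma(Q')\le m_0b^{-ja}$ for all cubes $Q'$ that are $j\ge0$ generations below $Q$, where $a>s$. Then, for $s/a<q<1$,
$$\operatorname{cap}(Q)\ge c_q\,(\sigma(Q)/m_0)^q.\tag{4.3}$$
To see this, lift $\sigma|_Q/\sigma(Q)$ to rays. A cube $j$ generations down has mass at most $\min(1,m_0b^{-ja}/\sigma(Q))\le(m_0b^{-ja}/\sigma(Q))^q$. So the energy is at most $(m_0/\sigma(Q))^q\sum_jb^{j(s-aq)}$.

Applying (4.3) to the measure in (R) gives
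$$\operatorname{cap}(Q,E)\ge c_{s'}D(Q,E)^{s'}\qquad(s<s'<d).\tag{4.4}$$

If $n=1$ and all points of $E\cap Q$ are at distance less than $b^{-m}\ell(Q)$ from the same endpoint of $Q$, the tree begins with a path of length $m$. In that case
$$\operatorname{cap}(Q,E)\le\min\big((m+1)^{-1},\,b^{-ms}\big).\tag{4.5}$$

**Lemma 4.1.** *For each $\eta>0$ there is $c>0$ such that, for $b$-adic cubes $Q'\subset Q\subset[0,1]^n$:*

* *if $\ell(Q')\ge\eta\ell(Q)$ and $D(Q')\ge\eta$, then $\mu[Q']\ge c\mu[Q]>0$;*
* *if $y\in K$ and $B(y,\eta\ell(Q))\subset Q$, then $\mu(B(y,\eta\ell(Q)))\ge c\mu[Q]>0$.*

*Proof.* The first statement follows from (4.2) and (4.4). By Lemma 2.2, the ball in the second contains a $b$-adic cube of comparable size and depth at least $\eta_0$. ∎

## 5. Proof of Theorem B(1) and (2)

Let $\sigma$ be as in B(2).

**Step 1: grazing cubes.** For $0<\varepsilon<\eta_0/4$, let $\mathcal W_\varepsilon$ be the open set of $E\in\mathcal X$ for which $[0,1]^n$ has children $P_1,P_2$ with
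$$D(P_1,E)>\eta_0/2,\qquad\varepsilon/2<D(P_2,E)<2\varepsilon.$$

Every blow-up $E$ has a translate in $\mathcal W_\varepsilon$. Indeed, the continuous function $z\mapsto D(z+[0,1/b]^n,E)$ takes the value $1/2$, and by porosity the value $0$. So some such cube $P_2$ has depth $\varepsilon$. By Lemma 2.2, a cube $P_1$ of the same grid touching $P_2$ has depth at least $\eta_0$. Two touching grid cubes of side $1/b$ are children of a suitably placed unit cube.

Suppose $P\subset[0,1]^n$ and $\Phi_PK\in\mathcal W_\varepsilon$. Let $P_1,P_2$ now be the corresponding children of $P$. By (2.1) and doubling,
$$0<\tau:=\sigma(P_2)/\sigma(P_1)\le C\theta(2\varepsilon).$$
By (F) and doubling, (4.3) applies to $P_2$ with $m_0=C\sigma(P_1)$. These constants do not depend on $\varepsilon$. Since $q<1$, we can fix $\varepsilon$ so small that
$$\frac{\mu[P_2]}{\mu[P_1]}=\frac{\operatorname{cap}(P_2)}{\operatorname{cap}(P_1)}\ge c\,\tau^q\ge2\,\frac{\sigma(P_2)}{\sigma(P_1)}.\tag{5.1}$$

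**Step 2: a loss in every deep cube.** Fix $\eta$ with $\theta(3\eta)\le1/64$, and call $Q$ *deep* if $D(Q)\ge\eta$. A deep cube contains a ball of radius $\eta\ell(Q)$ centred on $K$.

By Theorem 3.1(a) and Lemma 4.1, there are $M$ and $c_1>0$ such that every deep $Q$ has descendants $P_1,P_2$, at most $M$ generations down, satisfying (5.1) and $\mu[P_i]\ge c_1\mu[Q]$. Increase $M$ so that $2b^{-M}\le\eta$.

Consider the conditional distributions of $\mu$ and $\sigma$ on the cubes $Q'$ that are $M$ generations below $Q$. Their total variation distance is at least $c_1/4$. Otherwise the two ratios in (5.1) would differ by a factor at most $5/3$. Hence, for a fixed $\delta>0$,
$$\sum_{Q'}\sqrt{\mu[Q']\sigma(Q')}\le(1-\delta)\sqrt{\mu[Q]\sigma(Q)}.\tag{5.2}$$
For cubes that are not deep, this holds with $\delta=0$ by Cauchy–Schwarz.

**Step 3: iteration.** Let $\mathcal A_k$ be the sum in B(2). It is non-increasing in $k$. For $Q$ of level $NM$, let $g(Q)$ be the number of its deep ancestors at levels $0,M,\dots,(N-1)M$. By (5.2) and induction,
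$$\sum_Q(1-\delta)^{-g(Q)}\sqrt{\mu[Q]\sigma(Q)}\le1.$$
So the cubes with $g(Q)\ge N/2$ contribute at most $(1-\delta)^{N/2}$ to $\mathcal A_{NM}$.

If a cube of level $k$ is not deep, its intersection with $K$ lies in $\Sigma_k(\eta)$. By (2.2), the cubes with $g(Q)<N/2$ have total $\sigma$-measure at most $2^N64^{-N/2}=4^{-N}$. Therefore
$$\mathcal A_{NM}\le(1-\delta)^{N/2}+2^{-N}.$$

The union of the level-$k$ cubes with $\mu[Q]>\sigma(Q)$ has $\sigma$-measure at most $\mathcal A_k$ and $\mu$-measure at least $1-\mathcal A_k$. Borel–Cantelli gives $\mu\perp\sigma$. This proves B(2).

**Step 4: dimension.** Take $\sigma=\nu$, which satisfies (F) with $a=d$. Choose $\epsilon_1>0$ with $\sum_k b^{\epsilon_1k/2}\mathcal A_k<\infty$. Call a cube of level $k$ *heavy* if $\mu[Q]>b^{\epsilon_1k}\nu(Q)$. The other level-$k$ cubes have total $\mu$-mass at most $b^{\epsilon_1k/2}\mathcal A_k$.

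Let $K_{k_0}$ be the set of endpoints of rays that are heavy at all levels $k\ge k_0$. By Borel–Cantelli, $\bigcup_{k_0}K_{k_0}$ carries $\mu$. We count the cubes of level $2NM$ on these rays, for $NM\ge k_0$.

By (R), there are $O(b^{(d-\epsilon_1)k})$ deep heavy cubes of level $k$. Each has $O(b^{d(2NM-k)})$ descendants of level $2NM$ meeting $K$. So $O(Nb^{2dNM-\epsilon_1NM})$ of our cubes have a deep ancestor at one of the $N$ levels $NM,(N+1)M,\dots,(2N-1)M$.

In each remaining cube choose $x\in K$. The sets $K\cap B(x,b^{-2NM})$ have bounded overlap and lie in $\Sigma_k(2\eta)$ for all these $N$ levels $k$. By (R) and (2.2), there are $O(64^{-N}b^{2dNM})$ of them.

Thus the upper box dimension of $K_{k_0}$ is at most $d-\epsilon_2$, with $\epsilon_2>0$ independent of $k_0$. This proves B(1). ∎

## 6. Proof of Theorem A

Here $n=1$. Finite energy excludes atoms, so $\mu[Q]=\mu(Q)$. Doubling measures on $K$ have no atoms either, since $K$ has no isolated points. The assertion about $\omega_t$ will follow from Lemma 7.1.

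Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. If $\|x\|<b^{-2}$, then $\|bx\|=b\|x\|$. Consequently,
$$x\text{ not a }b\text{-adic rational}\ \Longrightarrow\ \|b^kx\|\ge b^{-2}\text{ for infinitely many }k.\tag{6.1}$$

**Lemma 6.1.** *Let $\sigma$ be a non-atomic probability measure on $K$, and let $\delta>0$. Suppose every $b$-adic interval $Q$ with $D(Q)\ge b^{-2}$ contains intervals $J,J'$ with*
$$\mu(J),\mu(J')\ge\delta\mu(Q),\qquad\frac{\sigma(J)}{\mu(J)}\ge(1+\delta)\frac{\sigma(J')}{\mu(J')}.$$
*Then $\sigma\perp\mu$.*

*Proof.* Let $h$ be the density of the absolutely continuous part of $\sigma$ with respect to $\mu$. Let $Q_k(x)$ be the level-$k$ interval containing $x$. By martingale differentiation, for $\mu$-almost every $x$,
$$|\sigma-h(x)\mu|(Q_k(x))=o(\mu(Q_k(x))).$$
By (6.1), the hypothesis applies to infinitely many $Q_k(x)$. Along these, both ratios tend to $h(x)$. Hence $h(x)=0$. ∎

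We will use one more observation. By porosity, every blow-up $E$ has a point $e$ with $E\cap(e,e+1]=\emptyset$. At such a point, (D) gives
$$E\cap[e-\rho,\ e-\kappa\rho]\ne\emptyset\qquad(0<\rho\le1).\tag{6.2}$$

### 6.1 Independent bases, and doubling measures

Let $\log\beta/\log b\notin\mathbb Q$. Let $\sigma$ be either $\mu_{\beta,t}$ or a doubling measure. In the second case $\beta$ is only auxiliary.

Fix a large integer $N$, and put
$$\varepsilon=b^{-N},\quad z=1/b,\quad I_j^-=[z-b^{-j},z],\quad I_j^+=[z,z+b^{-j}],\quad\eta_1=\kappa^2\eta_0/32.$$
Let $\mathcal W$ be the open set of pairs $(E,G)$ satisfying the following conditions.

* (i) $D(I_j^-,E)>\kappa/4$ for $1\le j\le N$.
* (ii) $E\cap[z+\varepsilon,\ z+1/b]=\emptyset$.
* (iii) There are consecutive points $g^-<z<g^+$ of $G$ with $g^+-g^-<\varepsilon$, and points $y^\pm\in E$, such that $J^\pm=B(y^\pm,\eta_1\varepsilon)$ satisfy $J^-\subset(g^-,z)$ and $J^+\subset(z,g^+)$.

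We check the hypothesis of Theorem 3.1(b) with $\Lambda=(\kappa\varepsilon/16,\kappa\varepsilon/8)$. Let $E$ be a blow-up, let $e$ be as above, and let $G$ have step $\gamma\in\Lambda$. By Lemma 2.2 and (D), the set $E\cap B(e,\gamma/4)$ contains points $y^-<y^+$ that are at least $\kappa\eta_0\gamma$ apart, lie in one cell of $G$, and are at distance at least $\eta_0\gamma$ from $G$.

Translate $E$ and $G$ so that the midpoint of $y^-$ and $y^+$ is $z$. Then (iii) holds. Also $0<e-z<\kappa\varepsilon/32$, which gives (ii). Condition (i) follows from (6.2) with $\rho=b^{-j}/2$.

So every $Q$ with $D(Q)\ge b^{-2}$ contains a $b$-adic interval $P$ with $\ell(P)\ge c(N)\ell(Q)$ that exhibits this configuration. We keep the same letters for the preimages under $\Phi_P$. In the next three displays the constants do not depend on $N$.

By (4.4), the capacities of all the $I_j^-$ and of $I_N^+$ are at least some $c_0>0$. By (ii) and (4.5), $\operatorname{cap}(I_j^+)\le1/(N-j+1)$. The intervals $I_1^\pm$ are siblings, so (4.2) gives
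$$\frac{\mu(I_N^-)}{\mu(I_N^+)}=\frac{\operatorname{cap}(I_N^-)}{\operatorname{cap}(I_N^+)}\prod_{j=1}^{N-1}\frac{1-\operatorname{cap}(I_j^-)}{1-\operatorname{cap}(I_j^+)}\le c_0^{-1}N(1-c_0)^{N-1}.$$
We have $J^-\subset I_N^-$, and $\mu(J^+)\ge c\mu(I_N^+)$ by Lemma 4.1. Thus
$$\mu(J^-)/\mu(J^+)\le CN(1-c_0)^N.$$

On the other hand,
$$\sigma(J^-)/\sigma(J^+)\ge c.$$
For doubling $\sigma$ this is immediate. For $\sigma=\mu_{\beta,t}$, apply Lemma 4.1 in base $\beta$ to the $\beta$-adic interval $[g^-,g^+]$.

Fix $N$ so large that $\sigma(J^-)/\mu(J^-)\ge2\sigma(J^+)/\mu(J^+)$. By Lemma 4.1, $\mu(J^\pm)\ge\delta(N)\mu(Q)$. Lemma 6.1 now gives $\sigma\perp\mu$.

### 6.2 Dependent bases

**Lemma 6.2.** *For $n=1$ and each $b$-adic interval $Q$, the function $E\mapsto\operatorname{cap}(Q,E)$ is continuous on $\mathcal X$.*

*Proof.* Let $E_j\to E$. Pass to a subsequence along which $\operatorname{cap}(R,E_j)\to\gamma'(R)$ for all $b$-adic $R\subseteq Q$. Put $\gamma(R)=\operatorname{cap}(R,E)$. We must show that $\gamma(Q)=\gamma'(Q)$.

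Both functions satisfy (4.1), and both satisfy (4.4) with $D(R,E)$. Both vanish when $D(R,E)=0$, by (4.5) applied to the children of $R$. By (4.1),
$$\gamma(R)-\gamma'(R)=(1-\gamma(R))(1-\gamma'(R))\,b^{-s}\sum_i\big(\gamma(R_i)-\gamma'(R_i)\big).\tag{6.3}$$
Also by (4.1), the formula
$$m[R]=(\ell(R)/\ell(Q))^s\,\gamma(R)\prod_{R\subsetneq R'\subseteq Q}(1-\gamma(R'))$$
defines a finite measure on rays $Q=Q_0\supset Q_1\supset\cdots$. Define $m'$ from $\gamma'$ in the same way. Iterating (6.3) $N$ times and then using $|\gamma-\gamma'|\le\gamma+\gamma'$, we obtain
$$|\gamma(Q)-\gamma'(Q)|\le\int\prod_{k<N}(1-\gamma'(Q_k))\,dm+\int\prod_{k<N}(1-\gamma(Q_k))\,dm'.$$

Both measures are carried by rays with $D(Q_k,E)>0$ for all $k$. We claim that such a ray has $D(Q_k,E)\ge b^{-2}$ infinitely often. It converges to some $x\in E$. If $x$ is not a $b$-adic rational, use (6.1). Otherwise $x$ is eventually an endpoint of $Q_k$, and points $y\in E$ accumulate at $x$ from inside these intervals. Each such $y$ close to $x$ satisfies $b^{-2}\le|y-x|/\ell(Q_k)\le b^{-1}$ for some large $k$. This proves the claim.

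By (4.4), both products tend to $0$. Dominated convergence finishes the proof. ∎

Now let $\log\beta/\log b\in\mathbb Q$ and $(\beta,t)\ne(b,s)$. Choose a common power $b_*\ge\max(b^2,\beta^2)$ of the two bases, and put $J_i=[i/b_*,(i+1)/b_*]$ for $0\le i<b_*$.

Suppose $E\in\mathcal X$ has positive depth in $J_i$ and $J_{i+1}$. Let $\varrho_i(E)$ be the mass of $J_{i+1}$ divided by the mass of $J_i$, for the $(b,s)$-equilibrium measure of $E\cap[0,1]$. Define $\varrho_i'(E)$ likewise for $(\beta,t)$. By (4.2) and Lemma 6.2, these functions are positive and continuous.

**Claim.** *Every blow-up has a translate for which $\varrho_i\ne\varrho_i'$ for some $i$.*

The claim is symmetric in the two pairs, so we may assume that $s<t$ or that $b<\beta$. Let $E_\varepsilon$ be the translate with $e=1/b_*+\varepsilon$, where $\varepsilon>0$ is small. Then $D(J_1,E_\varepsilon)=b_*\varepsilon$, and $D(J_0,E_\varepsilon)\ge\kappa/4$ by (6.2). The intervals $J_0,J_1$ are siblings in both trees, so their mass ratio equals their capacity ratio.

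If $s<t$, choose $s'\in(s,t)$. By (4.4) and (4.5), $\varrho_0(E_\varepsilon)\gtrsim\varepsilon^{s'}$ and $\varrho_0'(E_\varepsilon)\lesssim\varepsilon^t$. These differ for small $\varepsilon$.

If $b<\beta$, put $\tilde E=E_\varepsilon+(b-1)/b_*$. The intervals $J_{b-1},J_b$ are siblings in base $\beta$, so
$$\varrho_{b-1}'(\tilde E)=\varrho_0'(E_\varepsilon).$$
In base $b$, their parents are the siblings $R=[0,b/b_*]$ and $R'=[b/b_*,2b/b_*]$. By (4.2),
$$\varrho_{b-1}(\tilde E)=\varrho_0(E_\varepsilon)\,\frac{1-\operatorname{cap}(R',\tilde E)}{1-\operatorname{cap}(R,\tilde E)}.$$
As $\varepsilon\to0$, $\operatorname{cap}(R',\tilde E)\to0$ by (4.5), while $\operatorname{cap}(R,\tilde E)$ stays bounded below by (4.4). So the last factor exceeds 1 for small $\varepsilon$. Hence one of $E_\varepsilon,\tilde E$ proves the claim.

Let $\mathcal W_j$ be the open set of $E$ such that, for some $i$, the three numbers $D(J_i,E)$, $D(J_{i+1},E)$ and $|\log(\varrho_i/\varrho_i')|$ all exceed $1/j$. Having a translate in $\mathcal W_j$ is an open condition, and the blow-ups containing $0$ form a compact set. By the claim, a single $\mathcal W_j$ therefore contains a translate of every blow-up.

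Apply Theorem 3.1(a) in base $b_*$, with which $K$ is also non-resonant. Every $Q$ with $D(Q)\ge b^{-2}$ contains an interval $P$ of comparable length with $\Phi_PK\in\mathcal W_j$. This $P$ is both $b$-adic and $\beta$-adic. By (4.2), the ratios $\varrho_i,\varrho_i'$ are those of $\mu_{b,s}$ and $\mu_{\beta,t}$ on $\Phi_P^{-1}J_{i+1}$ and $\Phi_P^{-1}J_i$. By Lemma 4.1 these two intervals, in a suitable order, satisfy the hypothesis of Lemma 6.1. Thus $\mu_{b,s}\perp\mu_{\beta,t}$. ∎

## 7. The classical equilibrium measures

The next lemma completes A(2), and together with B(2) it gives B(3). It is an estimate of a familiar kind, and we include a proof for completeness.

**Lemma 7.1.** *If $\max(n-2,0)<t<d$, then $\omega_t$ is doubling and satisfies (F) for some $a>t$. If $n=1$, then $\omega_0$ is doubling.*

*Proof.* In this proof $\alpha=n-t\in(0,2)$, $\omega=\omega_t$, and $k_t$ is the kernel. We use two classical facts.

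First, let $u$ be the energy of $\omega$ minus the potential $k_t*\omega$. By Frostman's theorem and the maximum principle [La], $u\ge0$ everywhere and $u=0$ quasi-everywhere on $K$. Hence $u=0$ $\nu$-almost everywhere. Also $u>0$ near infinity.

Second, for $B=B(x,\rho)$ and $y$ in its interior, M. Riesz's kernel
$$P_B(y,z)=c\Big(\frac{\rho^2-|y-x|^2}{|z-x|^2-\rho^2}\Big)^{\alpha/2}|y-z|^{-n}\qquad(z\notin B)$$
is a probability density in $z$. The Green function
$$G_B(y,w)=k_t(y-w)-\int P_B(y,z)k_t(z-w)\,dz$$
is nonnegative and vanishes for $w\notin B$. Its explicit formula [La, Bu] gives $G_B(x,w)\gtrsim|x-w|^{-t}$ for $|x-w|\le\rho/2$. It also gives $G_B(y,w)\le|y-w|^{-t}$ for $t>0$, and $G_B(y,w)\le\log(3\rho/|y-w|)$ on $B$ for $t=0$.

Integrating against $\omega$,
$$\int G_B(y,w)\,d\omega(w)=\int P_B(y,z)u(z)\,dz-u(y).\tag{7.1}$$
For $x\in K$ and $\rho\le1$, put
$$h(\rho)=\rho^{-t}\omega(B(x,\rho)),\qquad T(\rho)=\rho^\alpha\int\frac{u(z)\,dz}{(\rho+|z-x|)^{n+\alpha}}.$$
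Take $y=x$ in (7.1) and average over radii in $[2\rho,3\rho]$. This gives
$$h(\rho)\le\int_{B(x,\rho)}|x-w|^{-t}\,d\omega(w)\lesssim T(\rho).\tag{7.2}$$

Next, average (7.1) over $y\in B(x,\rho/2)$ with respect to $\nu$. By (R) and $t<d$, the left side is $O(h(\rho))$. The right side dominates a multiple of the part of $T(\rho)$ coming from $z\notin B$. Apply this to two disjoint balls inside $B(x,\rho)$, centred on $K$, with radii $\asymp\rho$. Their complements cover $\mathbb R^n$, so $T(\rho)\lesssim h(\rho)$.

Thus $h\asymp T$. Since $T(2\rho)\asymp T(\rho)$ and $T(1)\asymp1$, the measure $\omega$ is doubling.

For $t>0$, put $\Psi(\rho)=\int_0^\rho h(v)\,dv/v$. By Fubini and (7.2), $\Psi(\rho)\le Ch(\rho)=C\rho\Psi'(\rho)$ almost everywhere. So $\Psi(\rho)\rho^{-1/C}$ is non-decreasing. Doubling gives $\Psi\gtrsim h$, and (F) follows with $a=t+1/C$. ∎

## 8. Julia sets and the resonant case

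**Proof of Corollary C.** A hyperbolic Julia set is a conformal repeller with $0<d<2$.

Suppose (D) fails. Then there are balls $B(x_j,\rho_j)$ in which $K$ lies within $o(\rho_j)$ of a line. Take the maps $\psi_j$ in property (2) from the proof of Lemma 2.1, whose construction does not use non-resonance. After rescaling, a subsequence converges to a univalent map sending $K\cap U$ into a line. So a relatively open subset of $K$ lies in a smooth curve. By Bergweiler–Eremenko [BE, Theorem 2], a Julia set with this property lies in a circle of the Riemann sphere. This is excluded, so (D) holds.

Ji, Xie and Zhang [JXZ] proved that the logarithms of the moduli of the nonzero multipliers of a rational map span an infinite-dimensional $\mathbb Q$-vector space, unless the map is Lattès or of monomial type. For those exceptions the Julia set is the sphere, a circle or an arc. Only finitely many cycles lie outside the Julia set. So $K$ is non-resonant with every base. ∎

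**Proof of Theorem D.** The proof of Theorem B used non-resonance only through Theorem 3.1(a). It therefore suffices to prove 3.1(a) when all ratios are rational powers of $b$ and two fixed points differ by an irrational number. Passing to iterates, we get two compositions $\phi_i(x)=b^{-j}x+\tau_i$, $i=0,1$, with $\tau=\tau_1-\tau_0$ irrational.

Take $V$ as in Lemma 2.1 and $p\in K\cap V$. A subsequence of $b^k(K-p)$ converges to a blow-up, which has a translate in $\mathcal W$. Since $\mathcal W$ is open, there are a bounded open interval $I$, a radius $R>1+\sup_{z\in I}|z|$ and an integer $k$ such that:

* $B(p,Rb^{-k})\subset V$;
* $\mathcal W$ contains each member of $\mathcal X$ that agrees with $b^k(K-p)+z$ on $B(z,R)$ for some $z\in I$.

The derivatives $f_w'$ form a finite group modulo $b^{\mathbb Z}$. So every ball $B(x,\rho)$ with $x\in K$ and $\rho\le1$ contains some $f_w(V)$ with $f_w'=b^{-l}\ge c\rho$, $l$ an integer. For $e\in\{0,1\}^m$, put $\psi_e=f_w\phi_{e_m}\cdots\phi_{e_1}$ and $k'=l+jm+k$. Then $b^{k'}K$ agrees with $b^k(K-p)+z_e$ on $B(z_e,R)$, where
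$$z_e=b^{k'}\psi_e(p)=\text{const}+b^k\tau\sum_{i=1}^me_ib^{ji}.$$

For an integer $h\ne0$, the $h$-th Fourier coefficient of the distribution of the $z_e$ modulo 1 has modulus $\prod_{i\le m}|\cos(\pi hb^k\tau b^{ji})|$. This tends to $0$, because $\|\xi b^{ji}\|\not\to0$ for irrational $\xi$. So for a fixed large $m$, whatever the constant, some $z_e$ lies in $I+\mathbb Z$. The corresponding interval $P$ of level $k'$ lies in $\psi_e(V)\subset B(x,\rho)$ and has $\Phi_PK\in\mathcal W$. This proves the first assertion.

For the maps $rx$ and $rx+1-r$, both $0$ and $r/(1+r)$ are fixed points of compositions. So failure of dimension drop forces $r$ to be both rational and a rational power of $b$. Then $1/r$ is a rational algebraic integer, hence an integer.

Conversely, suppose $1/r=a^i$ and $b=a^j$ for an integer $a$. Then $K$ consists of the numbers with a base-$a$ expansion made of blocks of $i$ equal digits, each $0$ or $a-1$. Apart from countably many rays, which carry no mass, the $b$-adic tree is spherically symmetric. The uniform measure minimizes the energy at each level. So $\mu_{b,s}$ is the Cantor measure, which has dimension $d$. ∎
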